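\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
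\newcommand{\Spi}{\mathcal S_\pi}
\newcommand{\Sh}{\widehat{\mathcal S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title{A recognition theorem for profinite $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operad up to homotopy in profinite spaces need not be an inverse limit of $\pi$-finite $\infty$-operads. For open and for closed operads, with an arbitrary profinite space of colours, we prove that the only obstruction is a classical one: the operad is such a limit if and only if the homotopy category of its unary operations is an inverse limit of finite categories. This identifies the profinite $\infty$-operads of Blom and Moerdijk among all dendroidal profinite spaces. For an $\infty$-category, the same condition holds exactly when all its continuous diagrams of profinite spaces are inverse limits of $\pi$-finite ones.
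\end{abstract}

\section{Introduction}

This paper determines which operads in profinite spaces can be approximated by finite ones. The question arises because the term ``profinite $\infty$-operad'' has two meanings. In the work of Horel and of Boavida--Horel--Robertson on the Grothendieck--Teichm\"uller group \cite{Hor,BHR}, it means a dendroidal profinite space satisfying the Segal condition. We call such an object a \emph{Stone $\infty$-operad}, and we allow its colours to form any profinite space. In the theory of Blom and Moerdijk \cite{BM1,BM2}, it means a pro-object in $\pi$-finite $\infty$-operads. Objects of the first kind are easy to construct and to recognize. Those of the second kind come with a model structure, and questions about them reduce to finite ones.

The same distinction is familiar in algebra \cite[Chapter VI]{Joh}. Numakura proved that a monoid in Stone spaces is an inverse limit of finite monoids \cite{Num}. A poset in Stone spaces is an inverse limit of finite posets only if it satisfies Priestley's separation axiom \cite{Pri}, and Stralka showed that this axiom can fail \cite{Str}. The two notions of profinite $\infty$-operad therefore differ. One might expect further obstructions from each arity and from each homotopy group of the spaces of operations. Our main result is that there are none.

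An operad is \emph{open} if it has no nullary operations, and \emph{closed} if each colour has a contractible space of them. The unary operations of a Stone $\infty$-operad have a homotopy category, which can be presented as an ordinary category in Stone spaces. We call it \emph{profinite} if it is an inverse limit of finite categories (Definition~\ref{def:hprof}).

\begin{theoremA}\label{thm:A}
An open or closed Stone $\infty$-operad is Dwyer--Kan equivalent to the inverse limit of the $\pi$-finite $\infty$-operads under it, through the canonical map, if and only if the homotopy category of its unary operations is profinite.

Consequently, the open (resp.\ closed) profinite $\infty$-operads of \cite{BM1} form the full sub-$\infty$-category of dendroidal profinite spaces spanned by the open (resp.\ closed) complete Segal objects with this property.
\end{theoremA}

The main work lies in the case of $\infty$-categories. There the condition also governs continuous diagrams of profinite spaces, which we encode as left fibrations.

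\begin{theoremA}\label{thm:B}
For a Stone $\infty$-category $\cC$, the following are equivalent:
\begin{enumerate}[(i)]
\item the map from $\cC$ to the inverse limit of the $\pi$-finite $\infty$-categories under it is a Dwyer--Kan equivalence;
\item the homotopy category of $\cC$ is profinite;
\item every left fibration over $\cC$ is a cofiltered limit of left fibrations with locally constant $\pi$-finite fibres.
\end{enumerate}
\end{theoremA}

The closest earlier results concern a single colour. Lurie showed that group objects in profinite spaces are inverse limits of $\pi$-finite ones \cite[\S E.5]{SAG}. Blom and Moerdijk compared the two notions of profinite $\infty$-operad for operads with one colour, no nullary operations and only the identity in arity one \cite[\S 9]{BM2}, and they suggested that the closed case should be similar. No obstruction appears in these cases. Infinite spaces of colours are needed to complete operads with infinitely many colours, and they are the rule for the Galois categories of schemes \cite{BGH}. Theorem~\ref{thm:B} gives a recognition principle for the profinite stratified spaces of that theory (Corollary~\ref{cor:layered}).

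Numakura's proof constructs finite quotients from congruences, and this method does not survive in homotopy theory. Consider the family of profinite spaces over $\mathbb N\cup\{\infty\}$ with fibre $B(\mathbb Z/2)$ at $\infty$ and contractible fibres elsewhere. It has no nontrivial locally constant quotient, so to approximate it one has to enlarge the fibres near $\infty$. In a diagram, such enlargements must be made compatibly with all arrows. Our strategy is first to form a quotient whose fibres have bounded but jumping size. Over a slice of the homotopy category, we can arrange that this size never decreases along an arrow. Priestley's axiom then allows us to enlarge the diagram one size at a time. The argument treats components, fundamental groups and higher homotopy groups alike. We pass from categories to operads by induction on the arity, as in \cite{BM2}, but with graded algebras in place of a Reedy structure.

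The results have two limits. They do not cover operads with general spaces of nullary operations. They are also foundational: we do not compute the automorphisms of the completed little $n$-cubes operad for $n\geq 3$, which is the natural next problem after \cite{Hor}.

\paragraph{Overview of the paper.}
Section~\ref{sec:Stone} introduces Stone $\infty$-operads, their completions and their homotopy categories. Section~\ref{sec:left} studies left fibrations and proves Theorem~\ref{thm:B}. Section~\ref{sec:operads} proves Theorem~\ref{thm:A} and records some consequences.

\section{Stone \texorpdfstring{$\infty$}{infinity}-operads}\label{sec:Stone}

We first collect what we need about profinite spaces. We then define the objects in Theorem~\ref{thm:A} and put its hypothesis in a convenient form. All limits, colimits and Kan extensions are $\infty$-categorical. An object is \emph{cocompact} if mapping into it turns cofiltered limits into colimits.

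\subsection{Preliminaries on profinite spaces}

\paragraph{Underlying spaces.}
A space is \emph{$\pi$-finite} if it has finitely many components and its homotopy groups are finite and vanish above some degree. These spaces form an $\infty$-category $\Spi$ with finite limits, and $\Sh=\Pro(\Spi)$ is the $\infty$-category of profinite spaces. The underlying space of $X=\lim X_i$ is $|X|=\Map(*,X)$. We use two facts from \cite[Appendix E]{SAG}: the functor $|-|$ is conservative, and $\pi_n|X|=\lim\pi_nX_i$ for all $n\geq0$ and all base points.

By the points and homotopy groups of $X$ we mean those of $|X|$. Thus $\pi_0X$ is a Stone space, and a map over $T$ is an equivalence if it is one on the fibre over every point of $T$. Finite coproducts in $\Sh$ are disjoint and stable under pullback, and they correspond to clopen partitions of $\pi_0$.

\paragraph{Finite maps.}
A map $L\to T$ is \emph{finite} if it is a pullback of a map between $\pi$-finite spaces. These maps span a full subcategory $\Loc(T)$ of $\Sh_{/T}$. The following properties hold for pro-objects in any small $\infty$-category with finite limits. Finite maps are closed under composition, $\Loc(T)$ is closed under finite limits, $\Sh_{/T}\simeq\Pro(\Loc(T))$, and $\Loc(-)$ turns cofiltered limits into colimits.

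The space of sections of a map of $\pi$-finite spaces is $\pi$-finite. Given finite maps $L\to P\to T$, we can therefore descend to a $\pi$-finite base and form the dependent product $\prod_{P/T}L\to T$. This is a finite map whose fibre over $t$ is the space of sections of $L$ over $P_t$. Maps $X\to\prod_{P/T}L$ over $T$ correspond to maps $X\times_TP\to L$ over $P$.

\paragraph{Images.}
For $n\geq-1$, we call a map \emph{$n$-connected} or \emph{$n$-truncated} if all its \emph{fibres} are so. In particular, $(-1)$-connected means surjective on $\pi_0$. Every map $f$ of spaces factors uniquely as an $n$-connected map followed by an $n$-truncated one, and we write $\im_n(f)$ for the middle term. Recall that if $g$ and $gf$ are $n$-truncated then so is $f$, and that if $f$ and $gf$ are $n$-connected then so is $g$.

The construction $\im_n$ preserves $\pi$-finite spaces. Since the arrow category of $\Sh$ is the pro-category of the arrow category of $\Spi$, it extends to a functorial factorization in $\Sh$ that commutes with cofiltered limits. By the formula for homotopy groups, $|-|$ carries this to the usual factorization. It follows that $\im_n$ commutes with base change.

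\begin{lemma}\label{lem:connected}
An $n$-connected map $X\to T$ is a cofiltered limit over $T$ of finite $n$-connected maps. Moreover, $T$ is the colimit of its \v Cech nerve.
\end{lemma}

\begin{proof}
Write the map as a limit of maps $X_i\to T_i$ of $\pi$-finite spaces. Replacing $T_i$ by $\im_n(X_i\to T_i)$ does not change the limit, so we may assume that these maps are $n$-connected. Then $X=\lim X_i\times_{T_i}T$, which proves the first claim. The second holds for each $X_i\to T_i$. It passes to the limit after mapping into a $\pi$-finite space, because totalizations of uniformly truncated spaces commute with filtered colimits.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $I$ be a small category with finite hom-sets. Every functor $I^{op}\to\Sh$ is a cofiltered limit of functors with $\pi$-finite values.
\end{lemma}

\begin{proof}
Evaluation at $a\in I$ has a right adjoint, which sends $K$ to the functor $b\mapsto K^{I(a,b)}$. For $\pi$-finite $K$ these functors are cocompact, and together they detect equivalences. They are thus compact generators of the presentable $\infty$-category $\Fun(I^{op},\Sh)^{op}$. Hence every functor is a cofiltered limit of objects built from them by finite limits.
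\end{proof}

\subsection{Segal objects and their completions}

We write $\Omega$ for the category of trees, as in \cite[\S2.1]{BM1}, and we identify $\infty$-categories and $\infty$-operads with complete (dendroidal) Segal spaces.

\begin{definition}
A \emph{Stone $\infty$-operad} is a functor $\cO\colon\Omega^{op}\to\Sh$ satisfying the Segal condition. A \emph{Stone $\infty$-category} is a functor $\cC\colon\Delta^{op}\to\Sh$ satisfying the Segal condition. Such an object is \emph{complete}, \emph{open} or \emph{closed} if its underlying Segal space is. A map is a \emph{Dwyer--Kan equivalence} if the underlying map is fully faithful and essentially surjective.
\end{definition}

The spaces of operations $\cO(x_1,\dots,x_k;y)$ and the mapping spaces $\cC(x,y)$ are the usual fibres. Restricting $\cO$ to linear trees gives its \emph{underlying} Stone $\infty$-category. Since $|-|$ is conservative, a Dwyer--Kan equivalence between complete objects is an equivalence.

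For a profinite space $X$, let $\cO[X]$ be the dendroidal Segal space obtained by applying $\Map(X,-)$ to $\cO$. By the Yoneda lemma, a map $\cO\to\cO'$ is the same as a family of maps $\cO[X]\to\cO'[X]$ natural in $X$. We use the same notation for simplicial objects.

Following \cite[\S2.3]{BM1}, an open $\infty$-operad is \emph{$\pi$-finite} if it has finitely many colours up to equivalence, all its spaces of operations are $\pi$-finite, and they are contractible in large arity. For a closed $\infty$-operad $\cQ$, the last condition is replaced by the requirement that the matching map
\[
\cQ(x_1,\dots,x_m;y)\longrightarrow\lim_{J\subsetneq\{1,\dots,m\}}\cQ(x_J;y)
\]
be an equivalence for all large $m$. An $\infty$-category is \emph{$\pi$-finite} if it has finitely many objects up to equivalence and $\pi$-finite mapping spaces. Each of these three classes is closed under finite limits, formed among objects of the same kind, and under full subobjects.

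\begin{lemma}\label{lem:cocompact}
A $\pi$-finite open (resp.\ closed) $\infty$-operad is cocompact among open (resp.\ closed) Stone $\infty$-operads. A $\pi$-finite $\infty$-category is cocompact among all simplicial profinite spaces.
\end{lemma}

\begin{proof}
Restriction to open trees is fully faithful on open Stone $\infty$-operads, whose other values are empty. Restriction to closed trees is fully faithful on closed ones, which invert the inclusion of each tree into its closure. By \cite[\S2.3]{BM1} and \cite[\S3]{BM2}, the restriction of a $\pi$-finite $\cQ$ has $\pi$-finite values and is right Kan extended from a finite full subcategory. The same holds for a $\pi$-finite $\infty$-category, viewed as a presheaf on $\Delta$. Thus $\Map(\cO,\cQ)$ is an end, over a finite category, of the uniformly truncated spaces $\Map(\cO_S,\cQ_T)$. Such an end commutes with filtered colimits.
\end{proof}

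It follows that pro-objects in $\pi$-finite objects embed fully faithfully into Stone objects of the same kind. By \cite[Theorem C]{BM2} and its open and closed variants, these pro-categories underlie the model categories of \cite{BM1}. The embedding has a left adjoint
\[
\cO\longmapsto\wh\cO=\lim_{\cO\to\cQ}\cQ ,
\]
where $\cQ$ runs over the $\pi$-finite objects of the same kind as $\cO$. The object $\wh\cO$ is complete, and $\Map(\wh\cO,\cQ)\simeq\Map(\cO,\cQ)$ for every such $\cQ$.

\begin{lemma}\label{lem:esssurj}
The map $\cO\to\wh\cO$ is essentially surjective, and likewise for Stone $\infty$-categories.
\end{lemma}

\begin{proof}
Every map $\cO\to\cQ$ factors through the full subobject of $\cQ$ on its essential image. Hence the induced map on $\pi_0$ of the spaces of colours has dense image. It is a map of Stone spaces, so it is surjective.
\end{proof}

\subsection{The homotopy category}

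Let $\cC$ be a Stone $\infty$-category. A map $S\to\cC_0$ defines a Stone $\infty$-category $\cC^S$ with $\cC^S_m=\cC_m\times_{\cC_0^{m+1}}S^{m+1}$. Suppose that $S$ is a Stone space and that $S\to\pi_0\cC_0$ is onto. For example, $S$ can be the Stone--\v Cech compactification of a set of points meeting every component. Then $\pi_0\cC^S$ is the nerve of a category $h_S\cC$ in Stone spaces. Its space of objects is $S$ and its hom-sets are the sets $\pi_0\cC(x,y)$.

\begin{lemma}\label{lem:H}
The following are equivalent:
\begin{enumerate}[(i)]
\item $h_S\cC$ is an inverse limit of finite categories;
\item there are a cofiltered limit $\cD=\lim\cD_i$ of finite $1$-categories, viewed as complete Segal spaces, and a map $\cC\to\cD$ inducing bijections $\pi_0\cC(x,y)\to\cD(x,y)$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (ii). Then $\pi_0\cC^S\to\cD^S=\lim\cD_i^S$ is a continuous bijection in each degree, hence an isomorphism. Each $\cD_i^S$ is the limit of the finite categories $\cD_i^{S'}$, where $S'$ runs over sufficiently fine finite quotients of $S$. This gives (i).

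Assume (i). We obtain a map $\cC^S\to\cD$ with the property in (ii). To descend it to $\cC$, it suffices to show that $\Map(\cC,\cQ)\simeq\Map(\cC^S,\cQ)$ for every $\pi$-finite $\infty$-category $\cQ$. Let $S_\bullet$ be the \v Cech nerve of $S\to\cC_0$. By Lemma~\ref{lem:connected}, $\cC$ is the colimit of the objects $\cC^{S_q}$. Each projection $S_q\to S$ has a section, so $\cC^{S_q}[X]\to\cC^S[X]$ is a Dwyer--Kan equivalence for every $X$. As each $\cQ[X]$ is complete, the cosimplicial space $\Map(\cC^{S_\bullet},\cQ)$ is constant, and the claim follows.
\end{proof}

\begin{definition}\label{def:hprof}
We say that $\cC$ \emph{has profinite homotopy category} if these conditions hold. By (ii), this does not depend on $S$.
\end{definition}

\begin{example}\label{ex:necessary}
If $\cC$ has a fully faithful map to a cofiltered limit of $\pi$-finite $\infty$-categories $\cQ_i$, then it has profinite homotopy category: take for $\cD_i$ the homotopy category of $\cQ_i$. This proves the necessity in Theorem~\ref{thm:A}, and (i)$\Rightarrow$(ii) in Theorem~\ref{thm:B}.
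\end{example}

\begin{example}\label{ex:Numakura}
If $\pi_0\cC_0$ is finite, then $\cC$ has profinite homotopy category, by Numakura's argument. Take $S$ finite, and let $c$ be a continuous map from the arrows of $h_S\cC$ to a finite set. Call parallel arrows $f,g$ congruent if $c(afb)=c(agb)$ for all $a,b$. By compactness this congruence is open, and $h_S\cC$ is the limit of the resulting finite quotients.
\end{example}

\begin{example}[Stralka \cite{Str}]
Order the Cantor set by declaring $x<y$ when $x$ and $y$ are the left and right endpoints of a deleted interval. The relation $\leq$ is closed, so this is a complete Stone $\infty$-category. A clopen set that is upward closed for this order is upward closed for the usual linear order. Hence this poset is not an inverse limit of finite ones, and the hypothesis of Theorem~\ref{thm:A} can fail.
\end{example}

\section{Left fibrations}\label{sec:left}

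The aim of this section is Proposition~\ref{prop:key}, which produces enough finite left fibrations over a Stone $\infty$-category with profinite homotopy category. Both main theorems follow from it.

\subsection{Finite and profinite left fibrations}

A map $E\to Y$ of simplicial profinite spaces is a \emph{left fibration} if the initial vertex induces equivalences $E_m\simeq E_0\times_{Y_0}Y_m$. It is \emph{finite} if $E_0\to Y_0$ is finite, and we write $\Fin(Y)$ for the $\infty$-category of finite left fibrations over $Y$. Right fibrations are defined dually. Any map between left fibrations over $Y$ is itself a left fibration, and it is an equivalence if it is one on the fibres over the points of $Y_0$.

The total object of a left or right fibration over a Stone $\infty$-category $\cC$ is a Stone $\infty$-category. An object $x$ of $\cC$ gives a left fibration $\cC_{x/}$ with $m$-simplices $\{x\}\times_{\cC_0}\cC_{m+1}$, and dually a right fibration $\cC_{/x}$. For every left fibration $E$ we have
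\begin{equation}\label{eq:Yoneda}
\Map_\cC(\cC_{x/},E)\simeq|E_x|.
\end{equation}
Indeed, by the Yoneda lemma for Segal spaces \cite{BdB}, the map $\Delta^0\to\cC[X]_{x/}$ is left orthogonal to left fibrations for each $X$, and objectwise orthogonality implies orthogonality of natural transformations.

Let $\cQ\subseteq\Spi$ be a full subcategory with finitely many objects. It is a $\pi$-finite $\infty$-category, and so is the total category of its tautological left fibration $\cQ_*\to\cQ$.

\begin{lemma}\label{lem:classify}
For every simplicial profinite space $Y$ and every $q\geq0$, pulling back $\cQ_*\to\cQ$ gives a natural equivalence
\[
\colim_{\cQ\subseteq\Spi}\Map\bigl(Y,\Fun(\Delta^q,\cQ)\bigr)\simeq\Map\bigl(\Delta^q,\Fin(Y)\bigr).
\]
\end{lemma}

\begin{proof}
Embed $\Sh$ in the $\infty$-topos $\mathcal B$ of presheaves on it, formed in a larger universe. By the internal straightening theorem \cite[\S4]{Mar}, left fibrations over a complete Segal object of $\mathcal B$ are naturally equivalent to functors from it to the universe $X\mapsto\mathcal B_{/X}$. Both sides turn colimits of simplicial objects into limits, and every simplicial object is a colimit of objects $X\times\Delta^m$. The equivalence therefore holds over every simplicial object.

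The finite left fibrations correspond to the functors that land in the full subobject $X\mapsto\Loc(X)$. This subobject is the filtered union of the full subobjects $X\mapsto\cQ[X]$. A functor from $Y$ lands in one of them, because a finite map to $Y_0$ has only finitely many fibres up to equivalence.
\end{proof}

Together with Lemma~\ref{lem:cocompact}, this shows that finite left fibrations are cocompact among simplicial profinite spaces over $Y$, and that $\Fin(-)$ turns cofiltered limits into colimits. Since $\Fin(Y)$ is closed under finite limits, $\Pro(\Fin(Y))$ embeds fully faithfully into left fibrations over $Y$. We call the objects in its image \emph{profinite}. They are closed under limits and under base change, and the embedding has a left adjoint $E\mapsto E^\wedge$. The same applies to right fibrations.

\begin{lemma}\label{lem:transitive}
A composite $E\to F\to Y$ of profinite left fibrations is profinite.
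\end{lemma}

\begin{proof}We may assume that $E\to F$ is finite. Write $F=\lim F_i$ with $F_i\to Y$ finite. Then $E$ is pulled back from a finite left fibration $E_i\to F_i$ for some $i$. It is thus the limit of the left fibrations $E_i\times_{F_i}F_j$, which are finite over $Y$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $E\to Y$ be a left fibration and $R\to Y$ a profinite right fibration. Let $f\colon E\times_YR\to L$ be a map over $R$ to a finite left fibration. Then there is a map $E\to L'$ to a finite left fibration over $Y$ such that $f$ factors over $R$ through $L'\times_YR$.
\end{lemma}

\begin{proof}
By cocompactness we may assume that $R\to Y$ is finite. Using Lemma~\ref{lem:approx}, write $E\to Y$ as a cofiltered limit of maps of simplicial spaces with $\pi$-finite values. The classifying map of $R$, then that of $L$, and finally $f$ all descend to some stage of this limit. We may therefore assume that all objects have $\pi$-finite values.

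Let $L'=\prod_{R/Y}L$ be the dependent product in simplicial spaces, and let $E\to L'$ be adjoint to $f$. The fibre of $L'_m\to Y_m$ over a simplex $\sigma$ is the space of sections of $L$ over $R_\sigma=\Delta^m\times_YR$. As $R_\sigma\to\Delta^m$ is a right fibration, the inclusion of its fibre over $0$ has a right adjoint. This inclusion is therefore left orthogonal to left fibrations. So sections over $R_\sigma$ are the same as sections over that fibre, which form a $\pi$-finite space. Hence $L'\to Y$ is a finite left fibration.
\end{proof}

\subsection{Left fibrations of bounded size}

Let $\cT$ be a Stone $\infty$-category. An \emph{upper set} is a subset of $\pi_0\cT_0$ that contains the target of an arrow whenever it contains the source. For a closed subset $Z\subseteq\pi_0\cT_0$, we write $\cT|_Z$ for the full subcategory on $Z$ and $E|_Z$ for the restriction of a left fibration to it. If $Z$ is an upper set, then $\cT|_Z\to\cT$ is a left fibration.

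\begin{lemma}\label{lem:modify}
Let $U$ be a clopen upper set with complement $V$. Let $E\to\cT$ be a left fibration, and let $E|_U\to L$ be a map of left fibrations over $\cT|_U$.
\begin{enumerate}[(i)]
\item The pushout $E\cup_UL:=E\sqcup_{E|_U}L$ is a left fibration over $\cT$. It agrees with $L$ over $U$ and with $E$ over $V$.
\item If $L$ is finite and $E|_V$ is profinite, then $E\cup_UL$ is profinite.
\end{enumerate}
\end{lemma}

\begin{proof}
A simplex of $\cT$ lies in $\cT|_U$ if and only if its initial vertex does. Hence $(E|_U)_m$ is a summand of $E_m$, and the pushout replaces this summand by $L_m$. This proves (i).

For (ii), put $E^*=E\cup_U(\cT|_U)$. The map $E\cup_UL\to E^*$ is a finite left fibration, so by Lemma~\ref{lem:transitive} it suffices to treat $E^*$. For a simplicial object $H$, let $H^\triangleright$ be its cone, with $m$-simplices $*\sqcup H_0\sqcup\dots\sqcup H_m$. Sending a simplex to its largest initial face in $V$ defines a map $\cT\to(\cT|_V)^\triangleright$. The functor
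\[
H\longmapsto\cT\times_{(\cT|_V)^\triangleright}H^\triangleright
\]
extends a left fibration $H$ over $\cT|_V$ to one over $\cT$ with contractible fibres over $U$. It preserves finiteness and cofiltered limits. The natural map from $E^*$ to its value on $E|_V$ is a fibrewise equivalence, so $E^*$ is profinite.
\end{proof}

\begin{definition}
A Stone $\infty$-category has the \emph{Priestley property} if every closed upper set is an intersection of clopen upper sets.
\end{definition}

\begin{proposition}\label{prop:bounded}
Let $\cT$ have the Priestley property, let $n\geq0$, and let $G\to\cT$ be a left fibration. Suppose that
\begin{enumerate}[(a)]
\item every fibre $G_t$ is $(n-1)$-connected;
\item every transport map $G_t\to G_{t'}$ is $(n-1)$-truncated;
\item there is an $(n-1)$-truncated map $G_0\to M$ over $\cT_0$, where $M\to\cT_0$ is finite and $n$-truncated.
\end{enumerate}
Then $G$ is profinite.
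\end{proposition}

\begin{proof}
An $(n-1)$-truncated map is injective on $\pi_n$. By (c), the fibres of $G$ are thus $n$-truncated, and the function
\[
d\colon\pi_0\cT_0\to\mathbb N,\qquad d(t)=\#\,\pi_nG_t,
\]
is bounded. It takes positive values by (a), and by (b) it does not decrease along arrows. We use induction on an upper bound $N$ for $d$. If $N=0$, then $\cT$ is empty.

We first study the upper set $Z=\{d=N\}$. By Lemma~\ref{lem:connected}, $G_0$ is a cofiltered limit of finite $(n-1)$-connected objects $L_\alpha\to\cT_0$, which we may assume to map compatibly to $M$. Put $M_\alpha=\im_{n-1}(L_\alpha\to M)$. Each $M_\alpha\to\cT_0$ is finite, $(n-1)$-connected and $n$-truncated, and $\lim M_\alpha=G_0$ by (c). The transition maps are fibrewise injective on $\pi_n$. So the functions $d_\alpha(t)=\#\,\pi_n(M_\alpha)_t$ are locally constant and decrease to $d$.

It follows that $Z=\bigcap_\alpha\{d_\alpha\geq N\}$ is closed. The open sets $\{d_\alpha\leq N\}$ form a directed cover of $\pi_0\cT_0$, so one of them is the whole space. For this $\alpha$, the map $G_t\to(M_\alpha)_t$ is bijective on $\pi_n$ whenever $t\in Z$, and is therefore an equivalence. Thus $G|_Z$ is finite.

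By the Priestley property, $\cT|_Z$ is the cofiltered limit of the categories $\cT|_U$, where $U$ runs over the clopen upper sets containing $Z$. Hence there are such a set $U_0$, a finite left fibration $L$ over $\cT|_{U_0}$, and a map $G|_{U_0}\to L$ that is an equivalence over $Z$. Consider the map
\[
G\longrightarrow\lim_{Z\subseteq U\subseteq U_0}G\cup_U(L|_U).
\]
It is a fibrewise equivalence. For $t\in Z$ every term has fibre $G_t$, and for $t\notin Z$ this is true as soon as $t\notin U$.

It remains to see that each term is profinite. Let $V$ be the complement of $U$. The category $\cT|_V$ has the Priestley property, because the union of $U$ with a closed upper set of $\cT|_V$ is a closed upper set of $\cT$. We have $d\leq N-1$ on $V$, so $G|_V$ is profinite by induction. Lemma~\ref{lem:modify}(ii) completes the proof.
\end{proof}

\subsection{Constructing finite left fibrations}

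Until the proof of Theorem~\ref{thm:B}, let $\cC$ have profinite homotopy category, and fix $\cC\to\cD$ as in Lemma~\ref{lem:H}(ii). For an object $z$ of $\cC$, put
\[
R=\cC_{/z},\qquad\ol R=\cC\times_\cD\cD_{/z}.
\]
Then $\ol R\to\cC$ is a profinite right fibration. The map $R\to\ol R$ has connected fibres in each degree, namely the components of the spaces $\cC(y,z)$. The map $\ol R\to\cD_{/z}$ shows that $\ol R$ has profinite homotopy category as well.

For a left fibration $F\to\cC$, write $F_R$ and $F_{\ol R}$ for its pullbacks. We have $(F_R)_m\simeq F_{m+1}\times_{\cC_0}\{z\}$, so the last vertex defines a map
\[
\rho\colon F_R\longrightarrow F_z
\]
to a constant simplicial object, naturally in $F$. It sends a pair $(f\in F_y,\ h\colon y\to z)$ to $h_*f$.

\begin{lemma}\label{lem:empty}
Let $E\to F$ be a map of left fibrations over $\cC$, and let $e$ be an object of $F$ with $E_e=\varnothing$. Then there is a map $E\to L$ to a finite left fibration over $F$ with $L_e=\varnothing$. Moreover, $F$ has the Priestley property for every left fibration $F\to\cC$.
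\end{lemma}

\begin{proof}
Let $z$ be the image of $e$ in $\cC$. The image of $\pi_0E_z$ in $\pi_0F_z$ is closed and misses $e$. Choose a continuous function $\pi_0F_z\to\{0,1\}$ that is $1$ on this image and $0$ at $e$. Its composite with $\rho$ factors through $F_{\ol R}$, since $F_R\to F_{\ol R}$ is bijective on $\pi_0$ in each degree. The preimage of $1$ is a finite left fibration over $F_{\ol R}$. It receives a map from $E_{\ol R}$ and has empty fibre over $(e,\mathrm{id}_z)$. Now apply Lemma~\ref{lem:push} to the profinite right fibration $F_{\ol R}\to F$.

For the last claim, let $Z$ be a closed upper set of $F$ and let $e\notin Z$. Apply the first claim to $E=F|_Z$. The objects of $F$ over which $L$ is nonempty form a clopen upper set that contains $Z$ and misses $e$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $E\to F$ be a map of left fibrations over $\cC$ that is not an equivalence. Then there are a finite left fibration $L\to F$ and a map $E\to L$ over $F$ that does not factor through a section of $L\to F$.
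\end{proposition}

\begin{proof}
If some fibre of $E\to F$ is empty, use Lemma~\ref{lem:empty}. Otherwise there is an $n\geq0$ such that all fibres are $(n-1)$-connected and some fibre $E_e$ is not $n$-connected. Let $z$ be the image of $e$ in $\cC$. Choose a finite $n$-truncated map $K\to F_z$ and a map $\varphi\colon E_z\to K$ over $F_z$ such that $E_e\to K_e$ is not constant on $\pi_n$. Put
\[
\cT=F_{\ol R},\qquad\wt E=E_{\ol R}.
\]
Then $\wt E\to\cT$ is a left fibration. By Lemma~\ref{lem:empty}, applied over $\ol R$, the category $\cT$ has the Priestley property. We will construct a quotient of $\wt E$ to which Proposition~\ref{prop:bounded} applies.

\emph{Step 1: a finite target over the objects.}
The map $P:=(F_R)_0\to\cT_0$ is $0$-connected. By Lemma~\ref{lem:connected} it is a cofiltered limit of finite $0$-connected maps $P_\alpha\to\cT_0$. The finite $n$-truncated map $\rho^*K\to P$, and the map
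\[
\varphi\rho\colon\wt E_0\times_{\cT_0}P\longrightarrow\rho^*K
\]
over $P$, descend to some $P_\alpha$. Call the descended target $K_\alpha$, and let
\[
\wt E_0\longrightarrow M:=\prod\nolimits_{P_\alpha/\cT_0}K_\alpha
\]
be the adjoint map.

Let $t$ be a point of $\cT_0$ and let $p\in P$ be a lift of $t$. The map $\varphi\rho\colon\wt E_t\to K_{\rho(p)}$ factors as
\begin{equation}\label{eq:eval}
\wt E_t\longrightarrow M_t\longrightarrow K_{\rho(p)},
\end{equation}
where the second map evaluates a section at $p$. This evaluation is $(n-1)$-truncated, because $(P_\alpha)_t$ is connected and the fibres of $K_\alpha$ are $n$-truncated. In particular $M\to\cT_0$ is $n$-truncated.

\emph{Step 2: the quotient.}
Let $M_\bullet$ be the simplicial object with $M_m=\cT_m\times_{\cT_0^{m+1}}M^{m+1}$. Step 1 gives a map $\wt E\to M_\bullet$ over $\cT$. Define
\[
G=\im_{n-1}\bigl(\wt E\to M_\bullet\bigr),
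\]
with the image formed in each degree.

To see that $G\to\cT$ is a left fibration, let $\sigma$ be a point of $\cT_m$ with vertices $t_0,\dots,t_m$. The fibre of $G_m$ over $\sigma$ is
\[
G_\sigma=\im_{n-1}\Bigl(\wt E_{t_0}\simeq\wt E_\sigma\longrightarrow\prod\nolimits_iM_{t_i}\Bigr).
\]
Lift $\sigma$ to a simplex of $F_R$, and let $b\in F_z$ be its image under $\rho$. By \eqref{eq:eval}, the vertices of the lift give $(n-1)$-truncated maps $M_{t_i}\to K_b$. Since $\rho$ is a map to a constant simplicial object, the composite $\wt E_\sigma\to\prod_iM_{t_i}\to K_b^{m+1}$ factors through the diagonal of $K_b$. This diagonal is $(n-1)$-truncated, as $K_b$ is $n$-truncated. By uniqueness of factorizations,
\[
G_\sigma\simeq\im_{n-1}\bigl(\wt E_\sigma\to K_b\bigr),
\]
and each vertex map $G_\sigma\to G_{t_i}$ is a map between $(n-1)$-truncated objects over $K_b$. The vertex maps are therefore $(n-1)$-truncated. For $i=0$ the vertex map is also $(n-1)$-connected, because both its source and its target receive $(n-1)$-connected maps from $\wt E_{t_0}$. So it is an equivalence.

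Hence $G$ is a left fibration satisfying condition (b) of Proposition~\ref{prop:bounded}. Condition (c) holds by construction. Condition (a) holds because $\wt E_t$ and the map $\wt E_t\to G_t$ are $(n-1)$-connected.

\emph{Step 3: conclusion.}
By Proposition~\ref{prop:bounded}, $G$ is a cofiltered limit of finite left fibrations $L_\beta\to\cT$. Let $t=(e,\mathrm{id}_z)$. The map $\varphi\colon E_e\to K_e$ factors through $G_t$. As $K_e$ is $\pi$-finite, it factors through $(L_\beta)_t$ for some $\beta$. Apply Lemma~\ref{lem:push} to the map $\wt E\to L_\beta$ and the profinite right fibration $\cT\to F$. We obtain a map $E\to L$ to a finite left fibration over $F$ such that $E_e\to K_e$ factors through $L_e$. Then $E_e\to L_e$ is not constant on $\pi_n$, so $E\to L$ does not factor through a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We saw (i)$\Rightarrow$(ii) in Example~\ref{ex:necessary}.

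Assume (ii), and let $E$ be a left fibration over $\cC$. Any finite left fibration $L\to E^\wedge$ is profinite over $\cC$, by Lemma~\ref{lem:transitive}. The universal property of $E^\wedge$, applied to maps into $L$ and into $E^\wedge$, shows that every map $E\to L$ over $E^\wedge$ factors through a section. By Proposition~\ref{prop:key}, $E\to E^\wedge$ is an equivalence. This proves (iii).

Assume (iii). By Lemma~\ref{lem:classify}, restriction is an equivalence $\Fin(\wh\cC)\to\Fin(\cC)$. It is therefore an equivalence on profinite left fibrations. For an object $x$ of $\cC$, consider the map
\[
\cC_{x/}\longrightarrow\cC\times_{\wh\cC}\wh\cC_{x/}.
\]
The source is profinite by (iii), and the target is the limit of the pullbacks of the finite left fibrations $\cQ_{x/}$. By \eqref{eq:Yoneda}, both corepresent the functor $L\mapsto L_x$ on $\Fin(\cC)$. Hence the map is an equivalence, which means that $\cC\to\wh\cC$ is fully faithful. Lemma~\ref{lem:esssurj} now gives (i).
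\end{proof}

\section{The recognition theorem}\label{sec:operads}

To detect $k$-ary operations, we use algebras graded by the nonempty subsets of $\{1,\dots,k\}$. These can be viewed as left fibrations over a Stone $\infty$-category, so the results of Section~\ref{sec:left} apply to them. We treat open and closed operads together.

\subsection{Multiplicative left fibrations}

Fix $k\geq1$. Let $\Lambda$ be the finite poset whose elements are the nonempty sets $\lambda$ of pairwise disjoint nonempty subsets of $\{1,\dots,k\}$. We put $\lambda\leq\mu$ if every member of $\mu$ is a union of members of $\lambda$. There is a functor $\lambda\mapsto\lambda_+$ to finite pointed sets: a member of $\lambda$ goes to the member of $\mu$ containing it, or to the base point if there is none.

For an $\infty$-operad $\cP$ with category of operators $\cP^\otimes$ \cite[\S2.1]{HA}, let $\cP_\Lambda$ be the pullback of $\cP^\otimes$ to $\Lambda$. Its objects are families of colours $y=(y_S)_{S\in\lambda}$. A functor $A$ from $\cP_\Lambda$ to an $\infty$-category with finite products is \emph{multiplicative} if the inert maps induce equivalences
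\[
A(y)\simeq\prod_{S\in\lambda}A(y_S).
\]

The category $\cP_\Lambda$ has a dendroidal description \cite{HM}. A chain $\sigma=(\lambda_0\leq\dots\leq\lambda_m)$ determines a forest with set of edges $\coprod_i\lambda_i$. For $i\geq1$, each $S\in\lambda_i$ is the output of a vertex whose inputs are the members of $\lambda_{i-1}$ contained in $S$. Then
\[
(\cP_\Lambda)_m=\coprod_\sigma\prod_T\cP_T ,
\]
where $T$ runs over the trees of this forest. The same formula associates a Stone $\infty$-category $\cO_\Lambda$ to each Stone $\infty$-operad $\cO$. The construction preserves Dwyer--Kan equivalences, $\pi$-finiteness and cofiltered limits.

We call a left fibration over $\cO_\Lambda$ \emph{multiplicative} if its underlying functor to spaces is so. Let $\Mult(\cO)\subseteq\Fin(\cO_\Lambda)$ be the full subcategory of finite multiplicative left fibrations.

\begin{proposition}\label{prop:mult}
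For an open or closed Stone $\infty$-operad $\cO$, restriction is an equivalence $\Mult(\wh\cO)\to\Mult(\cO)$.
\end{proposition}

The proof uses the following operad. Let $W$ be the semigroup $\mathbb N^k\setminus\{0\}$ in the open case, and the monoid $\mathbb N^k$ in the closed case. We view $W$ as a discrete category, monoidal over the nonunital or the unital commutative operad respectively. Call $v\in W$ \emph{admissible} if it is the characteristic vector of a nonempty subset of $\{1,\dots,k\}$.

For an $\infty$-category $\cX$ with finite products, form the Day convolution $\infty$-operad of functors $W\to\cX$ \cite[\S2.2.6]{HA}. Let $\Gr(\cX)$ be its full suboperad on the families $(A_v)$ such that $A_v$ is terminal unless $v$ is admissible. Its spaces of operations are
\begin{equation}\label{eq:Day}
\Gr(\cX)(A^1,\dots,A^m;B)=\prod_{v_1+\dots+v_m\text{ admissible}}\Map\bigl(A^1_{v_1}\times\dots\times A^m_{v_m},\,B_{v_1+\dots+v_m}\bigr),
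\end{equation}
where $m\geq1$ in the open case and $m\geq0$ in the closed case. This operad is open or closed accordingly.

\begin{lemma}\label{lem:Day}
For an open or closed $\infty$-operad $\cP$, maps $\cP\to\Gr(\cX)$ are equivalent to multiplicative functors $\cP_\Lambda\to\cX$. The equivalence is natural in $\cP$ and in product-preserving functors of $\cX$.
\end{lemma}

\begin{proof}
Let $\cW$ be the category of operators of $\cP\times W$. Its objects are tuples $w=(w_j)$ of colours with weights $v_j\in W$. By the universal property of Day convolution and \cite[Proposition 2.4.2.5]{HA}, a map $\cP\to\Gr(\cX)$ is a functor $A\colon\cW\to\cX$ for which the inert maps induce equivalences
\begin{equation}\label{eq:Segal}
A(w)\simeq\prod_{v_j\text{ admissible}}A(w_j).
\end{equation}
The category $\cP_\Lambda$ is equivalent to the full subcategory of $\cW$ on the tuples with nonzero weights whose sum is admissible. We show that restriction to it is the required equivalence. Let $\cW'\subseteq\cW$ be the full subcategory of tuples all of whose weights are nonzero.

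In the open case $\cW'=\cW$. In the closed case the inclusion of $\cW'$ has a right adjoint $w\mapsto w'$ that deletes the entries of weight zero, because the spaces of nullary operations are contractible. The counit $w'\to w$ inserts nullary operations and is a section of the inert map $w\to w'$. A functor satisfying \eqref{eq:Segal} thus inverts the counits. The right adjoint also preserves inert maps. Hence restriction identifies the functors satisfying \eqref{eq:Segal} on $\cW$ with those on $\cW'$.

Now let $w\in\cW'$. A map from $w$ to an object of $\cP_\Lambda$ factors as an inert map $w\to w_J$ followed by an active one, and the subtuple $w_J$ lies in $\cP_\Lambda$. The inert maps therefore form a coreflective subcategory of $(\cP_\Lambda)_{w/}$. So the right Kan extension of a multiplicative functor $A$ has value
\[
\lim_{J}\ \prod_{j\in J}A(w_j)
\]
at $w$. Here $J$ runs over the sets of indices of admissible total weight, ordered by reverse inclusion. This diagram is right Kan extended from the singletons, so its limit is the right-hand side of \eqref{eq:Segal}. Thus the functors on $\cW'$ satisfying \eqref{eq:Segal} are exactly the right Kan extensions of multiplicative functors on $\cP_\Lambda$.
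\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Fix $q\geq0$ and put $\cX=\Fun(\Delta^q,\Spi)$. We first check that a full suboperad $\cQ\subseteq\Gr(\cX)$ with finitely many colours is $\pi$-finite. Its spaces of operations \eqref{eq:Day} are finite products of $\pi$-finite spaces. In the open case the product is empty for $m>k$. In the closed case, group the factors according to the set $I=\{i:v_i\neq0\}$. Restricting an operation to the inputs in $J$ is the projection onto the factors with $I\subseteq J$. So the matching map forgets only the factors with $I=\{1,\dots,m\}$, and there are none if $m>k$.

By Lemma~\ref{lem:classify} and the Yoneda lemma, a functor $\Delta^q\to\Mult(\cO)$ is a family of multiplicative functors
\[
\cO[X]_\Lambda\longrightarrow\Fun(\Delta^q,\Loc(X)),
\]
natural in the profinite space $X$. Here multiplicativity for all $X$ follows from the case $X=*$, since it can be tested on fibres. Apply Lemma~\ref{lem:Day} to the Rezk completions of the $\cO[X]$. It identifies such families with natural families of maps $\cO[X]\to\Gr(\Fun(\Delta^q,\Loc(X)))$.

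By \eqref{eq:Day}, the functor $\Gr$ commutes with cotensors by spaces and with filtered colimits. It follows that $\Gr(\Fun(\Delta^q,\Loc(X)))$ is the filtered union of its full suboperads $\cQ[X]$. A natural family lands in one of these, as one sees by taking for $X$ the space of colours of $\cO$. We obtain
\[
\Map\bigl(\Delta^q,\Mult(\cO)\bigr)\simeq\colim_{\cQ\subseteq\Gr(\cX)}\Map(\cO,\cQ),
\]
naturally in $\cO$. The right-hand side does not change when $\cO$ is replaced by $\wh\cO$.
\end{proof}

\subsection{Proof of the main theorem and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The condition is necessary by Example~\ref{ex:necessary}. Suppose that the underlying Stone $\infty$-category $\cC$ of $\cO$ has profinite homotopy category. By Lemma~\ref{lem:esssurj}, we must show that $\cO\to\wh\cO$ induces equivalences on spaces of $k$-ary operations. For $k=0$ these spaces are all empty or all contractible. Let $k\geq1$, and assume the claim in smaller arities.

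Given colours $x_1,\dots,x_k$, let $x$ be the corresponding object of $\cO_\Lambda$ over the partition into singletons. Consider the map of left fibrations
\[
A:=(\cO_\Lambda)_{x/}\longrightarrow A':=\cO_\Lambda\times_{\wh\cO_\Lambda}(\wh\cO_\Lambda)_{x/}.
\]
On the fibre over $(y_S)_{S\in\lambda}$ it is the map
\[
\prod_{S\in\lambda}\cO(x_S;y_S)\longrightarrow\prod_{S\in\lambda}\wh\cO(x_S;y_S).
\]
The left fibration $(\wh\cO_\Lambda)_{x/}$ is the cofiltered limit of the pullbacks of the $(\cQ_\Lambda)_{x/}$, which lie in $\Mult(\wh\cO)$. Accordingly $A'=\lim A'_i$ with $A'_i\in\Mult(\cO)$. By Proposition~\ref{prop:mult} and \eqref{eq:Yoneda}, both $A$ and $A'$ corepresent $L\mapsto L_x$ on $\Mult(\cO)$. Therefore
\begin{equation}\label{eq:same}
\Map_{\cO_\Lambda}(A',L)\simeq\Map_{\cO_\Lambda}(A,L)
\end{equation}
whenever $L$ is a limit of objects of $\Mult(\cO)$.

Let $U$ be the set of objects of $\cO_\Lambda$ over the partition of $\{1,\dots,k\}$ with one block. This is a clopen upper set, and $\cO_\Lambda|_U=\cC$. By the inductive hypothesis, $A\to A'$ is an equivalence outside $U$. Suppose that it is not an equivalence over $U$. Proposition~\ref{prop:key} gives a finite left fibration $L_U\to A'|_U$ and a map $A|_U\to L_U$ that does not factor through a section. Put $L=A\cup_UL_U$, as in Lemma~\ref{lem:modify}. Then $L\to A'$ is a finite left fibration and an equivalence outside $U$.

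It follows that $L=\lim L_i$, where the $L_i\to A'_i$ are the pullbacks of a finite left fibration at one stage. The objects of $A'_i$ outside $U$ over which $L_i$ is not contractible form a clopen set. The limit of these sets is empty, so they are eventually empty. From that stage on $L_i$ is multiplicative, because multiplicativity is a condition on the objects outside $U$ only. Thus \eqref{eq:same} applies to $L$, and it also applies to $A'$. Hence $A\to L$ factors through a section of $L\to A'$. Restricting to $U$ gives a contradiction, and the induction is complete.

The second assertion follows. Profinite $\infty$-operads embed fully faithfully by Lemma~\ref{lem:cocompact}, and a Dwyer--Kan equivalence between complete objects is an equivalence.
\end{proof}

When the unary operations form connected spaces, the theorem reduces to Priestley's axiom.

\begin{corollary}\label{cor:Priestley}
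Let $\cO$ be an open or closed Stone $\infty$-operad in which each $\cO(x;y)$ is empty or connected. Then $\cO\to\wh\cO$ is a Dwyer--Kan equivalence if and only if, whenever $\cO(x;y)$ is empty, some clopen upper set contains $x$ and not $y$.
\end{corollary}

\begin{proof}
Each clopen upper set defines a map from the underlying category $\cC$ to the poset $[1]$. If they separate as stated, then the product of these maps satisfies Lemma~\ref{lem:H}(ii). Conversely, suppose that $\cC$ has profinite homotopy category. By Lemma~\ref{lem:empty} it has the Priestley property, which we apply to the closed upper set of objects receiving an arrow from $x$.
\end{proof}

Recall from \cite{BGH} that an $\infty$-category is \emph{layered} if all its endomorphisms are invertible, and that a \emph{profinite stratified space} is a pro-object in $\pi$-finite layered $\infty$-categories.

\begin{corollary}\label{cor:layered}
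A complete Stone $\infty$-category $\cC$ is a profinite stratified space if and only if $h_S\cC$ is an inverse limit of finite layered categories.
\end{corollary}

\begin{proof}
Necessity follows as in Example~\ref{ex:necessary} and Lemma~\ref{lem:H}. Conversely, let $h_S\cC=\lim\cD_i$ with each $\cD_i$ finite and layered. By Theorem~\ref{thm:B}, $\cC$ is the limit of the $\pi$-finite $\infty$-categories $\cQ$ under it. The composite of $\cC^S\to\cQ$ with the map to the homotopy category $h\cQ$ factors through $h_S\cC$, and hence through some $\cD_i$. This factorization descends to $\cC$, by the proof of Lemma~\ref{lem:H}. So $\cC\to\cQ$ factors through $\cQ\times_{h\cQ}\cD_i$, which is $\pi$-finite and has homotopy category $\cD_i$. The limit may therefore be taken over layered $\infty$-categories only.
\end{proof}

With finitely many colours, Example~\ref{ex:Numakura} shows that the hypothesis always holds. This gives the homotopical form of Numakura's theorem.

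\begin{corollary}\label{cor:finite}
If the space of colours of an open or closed Stone $\infty$-operad $\cO$ has finitely many components, then $\cO\to\wh\cO$ is a Dwyer--Kan equivalence. Every monoid $M$ in profinite spaces is a cofiltered limit of $\pi$-finite monoids, and every profinite space with an $M$-action is a cofiltered limit of $\pi$-finite spaces with an $M$-action.
\end{corollary}

\begin{proof}
The first claim is a case of Theorem~\ref{thm:A}. For the others, view $M$ as a Stone $\infty$-category with a single object $x$, so that $M$-actions are left fibrations. Theorem~\ref{thm:B}(i) gives $M\simeq\lim\cQ(x,x)$, and Theorem~\ref{thm:B}(iii) is the statement about actions.
\end{proof}

\begin{remark}
Theorem~\ref{thm:A} does not extend to the third model category of \cite{BM1}, in which nullary operations are allowed but the finite objects must have contractible spaces of operations in large arity. As observed in \cite[\S5.3]{BM1}, the unital associative operad is not a limit of such objects, although it has one colour and only the identity in arity one.
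\end{remark}

\end{document}
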